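\documentclass[10pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\mf}{m_{\mathrm{fr}}}
\DeclareMathOperator{\gr}{gr}

\title{G\'erard-Levelt lattices in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In one or two variables, a gauge transformation brings the pole of an
integrable linear differential system down to its true Poincar\'e rank, the
number computed by G\'erard-Levelt saturation. We prove that from three
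variables on this fails, and by an arbitrary amount: there are convergent
systems with a pole along a plane, of true Poincar\'e rank $1$, whose
Poincar\'e rank exceeds any given bound in every formal gauge. We also
construct $2\times2$ systems of true rank $p$ whose best gauge has rank exactly
$2p-3$. In particular, Malgrange's canonical lattice need not be locally free.
A microlocal form of the obstruction gives a germ of regular holonomic
$\cD$-module on $\C^3$ that has no Cohen-Macaulay good filtration.
\end{abstract}

\tableofcontents

\section*{Introduction}

An integrable linear differential system of size $n$ in $d$ variables
$x_1,\ldots,x_{d-1},t$, with a pole along $t=0$, can be written as
\begin{equation}
dX=\Omega X\textrm{ with }
\Omega=\frac1{t^p}\Big(A_0\frac{dt}t+\sum_{i=1}^{d-1}A_i\,dx_i\Big),
\label{sys}
\end{equation}
where the $A_i$ are matrices of power series. The least possible $p\geq0$ is
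the {\em Poincar\'e rank} of the system. The local study of (\ref{sys}) starts
by lowering this number as far as possible with a gauge transformation
\begin{equation}
\Omega_{[P]}=P^{-1}\Omega P-P^{-1}dP,\quad P\in\mathrm{GL}_n(\cO[1/t]),\quad
\cO=\C[[x_1,\ldots,x_{d-1},t]].
\label{gauge}
\end{equation}
Call $\mf$ the minimum obtained in this way. If $P$ may also have denominators
in the $x_i$, the minimum is the {\em true Poincar\'e rank} $m$, which is the
Katz rank rounded up to an integer. The rank reduction problem is to decide
whether $\mf=m$.

For $d=1$ the two numbers agree by definition, and the question is how to find
them. Moser \cite{Mo} builds the transformation step by step. G\'erard and
Levelt \cite{GL} saturate a lattice under the connection, and Corel \cite{Cor}
turns this saturation into a tropical projection. For $d>1$, saturation still
computes $m$, but the lattice that it produces provides a gauge transformation
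only if it is {\em free}. One can arrange this when $d=2$, since reflexive
modules are then free, and when $m=0$ \cite{De,GL2}. In general, Malgrange
\cite{Ma2} constructed a canonical reflexive lattice on which the Poincar\'e
rank is $m$. It is locally free where the connection has a good formal
structure \cite[\S5.3]{Ke}. Elsewhere the theory has to allow for a non-free
locus of codimension at least three \cite[\S2.7]{Moc}. Freeness is also the
main obstacle met by the algorithms of \cite{BJM}, which treat the narrower
class of systems where each equation has a pole in its own variable only. To
our knowledge, neither the equality $\mf=m$ nor the local freeness of the
canonical lattice along a smooth divisor had been decided for $d\geq3$.

We prove that both are false. For every $p\geq3$ there is a convergent
$2\times2$ system in three variables with $m=p$ and $\mf=2p-3$
(theorem~\ref{two}). For $p\geq4$ its canonical lattice is not locally free
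(corollary~\ref{mal}). For larger systems the true Poincar\'e rank gives no
control at all: we obtain systems of size $2r^2$ with $m=1$ and $\mf>r/12$
(theorem~\ref{big}). So the two classical cases $d\leq2$ and $m=0$ are the only
ones in which $\mf$ can be bounded in terms of $d$ and $m$
(corollary~\ref{all}).

The examples come from isomonodromic deformations. The splitting type of the
vector bundle that carries such a deformation jumps along Malgrange's theta
divisor \cite{Ma1}. We start from a very unbalanced bundle and pass to the cone
over the projective line. A free lattice would force the sections of the
initial fibre to extend to the nearby fibres with little loss of order, and a
degree count rules this out. This part of the paper is elementary.

Section~\ref{hol} deals with the corresponding question for $\cD$-modules.
Every holonomic module has a good filtration whose graded module has no
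embedded components \cite{Bj}. The stronger Cohen-Macaulay property is the one
needed for filtered duality (see \cite{BSY}), and Saito \cite{Sa} proved it for
the Hodge filtration of a Hodge module. We construct a germ of {\em regular}
holonomic module on $\C^3$ for which no good filtration has this property
(theorem~\ref{cm}). We know of no earlier holonomic example, regular or not.

All our examples are analytic germs, and their construction is transcendental
in one of the variables. We leave open whether algebraic ones exist.

\section{Integrable meromorphic connections}

System (\ref{sys}) defines a connection $\na=d-\Omega$ on $M=\cO[1/t]^n$. This
amounts to commuting operators $\na_\delta$, one for each of the derivations
$\delta=\pa_{x_1},\ldots,\pa_{x_{d-1}},t\pa_t$. We work with formal series
throughout sections 1 to 3, so our lower bounds apply in particular to
convergent gauge transformations.

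A {\em lattice} is a finitely generated $\cO$-submodule $L\subset M$ with
$L[1/t]=M$. Its Poincar\'e rank is
$$p(L)=\min\{k\in\N\mid t^k\na_\delta L\subset L\textrm{ for all }\delta\},$$
and we put
$$m(\na)=\min_Lp(L),\qquad \mf(\na)=\min_{L\textrm{ free}}p(L).$$
The bases of free lattices are the columns of the matrices $P$ in
(\ref{gauge}), so $\mf(\na)$ is the least Poincar\'e rank in the gauge class.

Let $K$ be the fraction field of $\C[[x_1,\ldots,x_{d-1}]]$ and $v$ the
$t$-adic valuation of $K((t))$. Put $V=K((t))\otimes M$, and let $L_K\subset V$
be the $K[[t]]$-span of $L$. If $L$ is free, then $L=L_K\cap M$. Any
$K[[t]]$-lattice of $V$ meets $M$ in a lattice, so $m(\na)$ can be computed in
$V$, as in the introduction. The G\'erard-Levelt saturation of a lattice under
the operators $t^k\na_\delta$ terminates exactly when $k\geq m(\na)$, because
$\cO$ is noetherian.

\subsection{Free lattices and norms}

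From now on $d=3$, and the variables are $x,y,t$. Freeness will be used through
the following lifting property.

\begin{lemm}
\label{lift}
Let $L$ be a free lattice, $h\in M$ and $e\in M[1/y]\cap L_K$. If
$e\equiv h\bmod xM[1/y]$, then there is $\sigma\in L$ such that
$\sigma\equiv h\bmod xM$.
\end{lemm}

\begin{proof}
In a basis of $L$, the coordinates of $h$ lie in $\cO[1/t]$, and those of $e$
lie in $\cO[1/ty]\cap K[[t]]=\cO[1/y]$. They agree at $x=0$, where they
therefore belong to
$$\C[[y,t]][1/t]\cap\C[[y,t]][1/y]=\C[[y,t]].$$
Take these series as the coordinates of $\sigma$.
\end{proof}

Let $N=\dim V$. By a {\em norm} we mean a map $\nu:V\to\Z\cup\{\infty\}$,
infinite only at $0$, such that
$$\nu(\sigma+\sigma')\geq\min(\nu(\sigma),\nu(\sigma'))\textrm{ and }
\nu(\varphi\sigma)=Nv(\varphi)+\nu(\sigma)\textrm{ for }\varphi\in K((t)).$$

\begin{lemm}
\label{span}
If $\nu(\sigma_1),\ldots,\nu(\sigma_N)$ are finite and pairwise distinct modulo
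$N$, then the $K[[t]]$-span of the $\sigma_i$ contains every $\sigma$ with
$\nu(\sigma)>\max_i\nu(\sigma_i)-N$.
\end{lemm}

\begin{proof}
The non-zero terms of a sum $\sigma=\sum\varphi_i\sigma_i$ have distinct norms,
so $\nu(\sigma)=\min_i(Nv(\varphi_i)+\nu(\sigma_i))$. Hence the $\sigma_i$ form
a basis of $V$, and $v(\varphi_i)<0$ implies $\nu(\sigma)\leq\nu(\sigma_i)-N$.
\end{proof}

\section{An isomonodromic deformation}
\label{iso}

Fix coprime integers $a>n\geq2$, and positive integers $r,l$ such that
$$b=ra-ln\textrm{ satisfies }0<b<a.$$
Put $\mu=a-n$, $S=\C\{x\}$ and $\theta=u\frac{d}{du}$. We identify
$S[u^{\pm1}]^n$ with $S[\lambda^{\pm1}]$, where $u=\lambda^n$, by sending the
standard basis $e_0,\ldots,e_{n-1}$ to $1,\lambda,\ldots,\lambda^{n-1}$.
Derivations act on the coordinates in the basis $(e)$.

Let $\Lambda$ be the matrix of multiplication by $\lambda$. A matrix with
entries in $S[u^{\pm1}]$ is uniquely a finite sum $\sum D_j\Lambda^j$ with
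$D_j$ diagonal over $S$, and we call $D_j\Lambda^j$ its term of {\em degree}
$j$. Degrees add under products and are preserved by $\theta$. We write $Q_+$
for the sum of the terms of $Q$ of non-negative degree. It is polynomial in
$u$.

Consider the vectors $f_i=\lambda^{i\mu}$ for $0\leq i<n$. Since $\mu$ is prime
to $n$, we have $f_i=u^{\varepsilon_i}e_{\rho(i)}$, where $\rho$ is a
permutation and $0\leq\varepsilon_i<\mu$. Let $D$ be the diagonal matrix with
$Df_i=-\varepsilon_if_i$, and put $A^0=\Lambda^a+D$. Then
\begin{equation}
u^{-1}(\theta+A^0)f_i=f_{i+1}\textrm{ for }0\leq i<n,\textrm{ where }
f_n=u^\mu f_0.
\label{oper}
\end{equation}
So $\theta+A^0$ is a form of the scalar equation $f^{(n)}=u^\mu f$. We deform
it by a Lax equation in the manner of \cite{JMU}, using the principal grading
as in \cite{DS}.

\begin{lemm}
\label{lax}
The problem
\begin{equation}
\pa_xA=\theta B+[A,B],\qquad B=(u^{-l}A^r)_+,\qquad A|_{x=0}=A^0
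\label{flow}
\end{equation}
has a solution $A=\Lambda^a+\sum_{0\leq j<a}D_j\Lambda^j$ with $D_j$ diagonal
over $S$. The term of highest degree of $B$ is $\Lambda^b$, and the operators
$$\na_x=\pa_x+B\textrm{ and }\na_u=u^{-1}(\theta+A)$$
commute.
\end{lemm}

\begin{proof}
Let $A$ have the indicated shape and put $Q=u^{-l}A^r$. Its top term is
$\Lambda^b$. All terms of $\theta B+[A,B]$ have non-negative degree. Since $Q$
commutes with $A$, this matrix is also equal to $\theta B-[A,Q-B]$, whose terms
have degree less than $a$. Thus (\ref{flow}) is a polynomial differential
equation for the entries of $D_0,\ldots,D_{a-1}$, and Cauchy's theorem solves
it. The equation says exactly that $\pa_x+B$ and $\theta+A$ commute.
\end{proof}

The singularity at $u=0$ is apparent for $x=0$, and it remains so.

\begin{lemm}
\label{app}
There is $P\in\mathrm{SL}_n(S[u])$ with $P\equiv I\bmod x$ such that the module
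$$H=\bigoplus_{i=0}^{n-1}S[u]\,h_i,\textrm{ where }h_i=Pf_i,$$
is stable under $\na_x$ and $\na_u$.
\end{lemm}

\begin{proof}
Let $G\in\mathrm{GL}_n(S[[u]])$ be the solution of $\pa_xG=-BG$ with
$G|_{x=0}=I$. Then $G^{-1}\na_xG=\pa_x$. The operator $G^{-1}(\theta+A)G$
commutes with $\pa_x$, so it is equal to its value $\theta+A^0$ at $x=0$. Put
$E=\bigoplus S[[u]]f_i$. By (\ref{oper}), $GE$ is stable under $\na_x$ and
$\na_u$.

As $G\equiv I\bmod x$, Gaussian elimination in the local ring $S[[u]]$ gives
$G=U_-U_+\Delta$, with $U_\pm$ unipotent triangular, $\Delta$ diagonal, and all
three congruent to $I$ modulo $x$. Let $P$ be the product of the truncations of
$U_-$ and $U_+$ modulo $u^\mu$. Then $P^{-1}G$ and its inverse are diagonal
modulo $u^\mu$. Such matrices preserve $E$, because $E$ is stable under
diagonal matrices and $u^\mu S[[u]]^n\subset E\subset S[[u]]^n$. Hence $PE=GE$.

It follows that the matrices of $\na_x$ and $\na_u$ in the basis $(h)$ have
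entries in $S[[u]]$. These entries also lie in $S[u^{\pm1}]$, since $(h)$ is a
basis of $S[u^{\pm1}]^n$.
\end{proof}

Put $\widehat H=\bigoplus\C[[x]][u]\,h_i\subset\C[[x]][\lambda]$, and let
$\deg$ denote the degree in $\lambda$. The top terms of $A$ and $B$ give
\begin{equation}
\deg\na_u\sigma=\deg\sigma+\mu\textrm{ and }\deg\na_x\sigma=\deg\sigma+b
\textrm{ for }0\neq\sigma\in\widehat H.
\label{deg}
\end{equation}

\section{The Poincar\'e rank of free lattices}

We pull back $H$ by the substitution $u=y/t$. This gives an integrable
connection on
$$M=\bigoplus_{i=0}^{n-1}\cO[1/t]\,h_i,$$
whose matrices in the basis $(h)$ have entries in $\C\{x\}[y,1/t]$. The vectors
$e_i$ form a basis of $M[1/y]$, in which
$$\na_{\pa_x}=\pa_x+B,\qquad\na_{\pa_y}=\pa_y+y^{-1}A,\qquad
\na_{t\pa_t}=t\pa_t-A.$$
Define a norm on $V$ by
$$\nu\Big(\sum\varphi_ie_i\Big)=\min_i\,(nv(\varphi_i)-i).$$
On $\widehat H$ it is equal to $-\deg$. The matrix $\Lambda$ lowers $\nu$ by
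exactly $1$, while diagonal matrices over $S$ and the three derivations do not
lower it. Therefore
\begin{equation}
\nu(\na_{t\pa_t}\sigma)=\nu(\na_{\pa_y}\sigma)=\nu(\sigma)-a\textrm{ and }
\nu(\na_{\pa_x}\sigma)=\nu(\sigma)-b.
\label{norm}
\end{equation}

For $q\geq1$, put $\tau=t^q$ and let $M_q$ be $M$ regarded as a connection in
the variables $x,y,\tau$, with $\tau\pa_\tau=\frac1qt\pa_t$. In the basis
$(t^jh_i)_{0\leq j<q}$ it is a convergent system of size $N=nq$, with a pole
along $\tau=0$ only. The space $V$ is unchanged, and $\nu$ is a norm on it over
$K((\tau))$. We have
\begin{equation}
m(M_q)=\lceil a/N\rceil.
\label{true}
\end{equation}
Indeed, by (\ref{norm}), the lattice $\{\sigma\in M\mid\nu(\sigma)\geq0\}$ has
Poincar\'e rank at most $k$ if $Nk\geq a$. Conversely, $\nu$ is bounded below
on any lattice, so stability under $\tau^k\na_{\tau\pa_\tau}$ forces $Nk\geq a$.

The next statement turns a free lattice into a polynomial section of small
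degree.

\begin{prop}
\label{key}
Let $L$ be a free lattice of $M_q$, and let $c$ be the minimum of $\nu$ on $L$.
Assume that $L$ contains $N$ vectors whose norms are at most $c+w$ and pairwise
distinct modulo $N$. Then there is $\sigma\in\widehat H$ such that
$$\sigma\equiv1\bmod x\textrm{ and }\deg\sigma\leq w.$$
\end{prop}

\begin{proof}
Choose $j\in\Z$ with $c+w-N<Nj\leq c+w$. By lemma~\ref{span}, $\tau^je_0$
belongs to $L_K$. Since $h_0=Pe_0$ is congruent to $e_0$ modulo $xM[1/y]$,
lemma~\ref{lift} gives an element of $L$ congruent to $\tau^jh_0$ modulo $xM$.
Dividing it by $\tau^j$, we get $\sigma'\in M$ with
$$\sigma'\equiv h_0\bmod xM\textrm{ and }\nu(\sigma')\geq c-Nj\geq-w.$$

Let $\pi$ be the map that keeps, in a series of $\cO[1/ty]$, the terms of total
degree $0$ in $(y,t)$. It is linear over $\C[[x]][u^{\pm1}]$, sends $\cO[1/t]$
into $\C[[x]][u]$, and does not lower $v$. The change of basis from $(e)$ to
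$(h)$ lies in $\mathrm{GL}_n(S[u^{\pm1}])$. So applying $\pi$ to the
coordinates of $\sigma'$ gives the same vector $\sigma$ in both bases. In the
basis $(h)$ we see that $\sigma\in\widehat H$ and
$\sigma\equiv h_0\equiv1\bmod x$. In the basis $(e)$ we see that
$\nu(\sigma)\geq-w$.
\end{proof}

\subsection{Systems of size two}

\begin{thm}
\label{two}
For every $p\geq3$ there is a convergent integrable $2\times2$ system in three
variables, with a pole along $t=0$, such that
$$m(\na)=p\textrm{ and }\mf(\na)=2p-3.$$
Moreover, for $k<2p-3$, no free lattice is stable even under the single
operator $t^k\na_{t\pa_t}$.
\end{thm}

\begin{proof}
Take $n=2$, $a=2p-1$, $r=1$, $l=2$ and $q=1$. Then $\mu=2p-3$ and $b=\mu-2$,
and (\ref{true}) gives $m(\na)=p$.

Let $L$ be a free lattice stable under $t^k\na_{t\pa_t}$, and let
$\sigma_0\in L$ have minimal norm $c$. The vector
$t^k\na_{t\pa_t}\sigma_0\in L$ has norm $c+2k-a\geq c$, and $a$ is odd.
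Proposition~\ref{key} gives
$$\sigma=1+x\sigma_1+x^2\sigma_2+\cdots\in\widehat H\textrm{ with }
\sigma_i\in\C[\lambda]\textrm{ and }\deg\sigma\leq2k-a.$$
At $x=0$ we have $B=(u^{-2}A^0)_+=\Lambda^b$. Reducing
$\na_x\sigma\in\widehat H$ modulo $x$, we find
$$\sigma_1+\lambda^b\in\C[\lambda^2]\oplus\C[\lambda^2]\lambda^\mu.$$
As $b$ is odd and less than $\mu$, the coefficient of $\lambda^b$ in $\sigma_1$
is $-1$. Hence $2k-a\geq b$, that is $k\geq2p-3$.

It remains to attain this bound. The $S$-module $S[u]^2/H$ is finitely
generated, and modulo $x$ it is spanned by
$\lambda,\lambda^3,\ldots,\lambda^b$. By Nakayama's lemma, $H$ contains a
vector $g_0=1+\phi$, where $\phi\in S[\lambda]$ is odd of degree at most $b$.
Since $H\supset u^{(\mu-1)/2}S[u]^2$, it also contains $g_1=\lambda^\mu$. These
two vectors have the same determinant $u^{(\mu-1)/2}$ as $h_0,h_1$, so they
form a basis of $H$.

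Let $L=\cO g_0\oplus\cO\,tg_1$. As $tg_1=y\lambda^b$, the module $L_K$ is
spanned by $1$ and $\lambda^b$. Thus
$$\{\nu\geq0\}\subset L_K\subset\{\nu\geq-b\}.$$
By (\ref{norm}), $L_K$ is stable under all the $t^k\na_\delta$ when $2k=a+b$,
and then so is $L=L_K\cap M$.
\end{proof}

Malgrange's canonical lattice \cite{Ma2} is coherent and reflexive. At a
general point of the divisor it is obtained, by descent from a ramified cover,
from a formal direct sum of lattices on each of which $\na-d\varphi$ is
logarithmic for some exponential part $\varphi$. Its Poincar\'e rank is
therefore $m(\na)$. Since $2p-3>p$ for $p\geq4$, we get the following.

\begin{cor}
\label{mal}
There is a meromorphic connection of rank $2$ on $(\C^3,0)$, with a smooth
polar divisor, whose canonical lattice is not locally free.
\end{cor}

\begin{ex}
The first case with a loss is $p=4$. Writing $\tilde\varphi$ for the quotient
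in the Euclidean division of $\varphi\in S[u]$ by $u^2$, we have
$$A=\begin{pmatrix}\alpha&u\beta\\ \gamma&-\alpha-2\end{pmatrix},\qquad
B=\begin{pmatrix}\tilde\alpha&u\tilde\beta\\
\tilde\gamma&-\tilde\alpha\end{pmatrix},$$
where $\alpha,\beta,\gamma$ have degree at most $3$ in $u$. Equation
(\ref{flow}) reads
\begin{align*}
\pa_x\alpha&=\theta\tilde\alpha+u(\beta\tilde\gamma-\tilde\beta\gamma),\\
\pa_x\beta&=(\theta+3)\tilde\beta+2(\alpha\tilde\beta-\tilde\alpha\beta),\\
\pa_x\gamma&=(\theta-2)\tilde\gamma+2(\tilde\alpha\gamma-\alpha\tilde\gamma),
\end{align*}
with $\alpha=0$ and $\beta=\gamma=u^3$ at $x=0$. Here
$g_0=1-x\lambda^3+O(x^2)$ and $g_1=\lambda^5$. The Katz rank is $\frac72$, and
$m(\na)=4$ while $\mf(\na)=5$.
\end{ex}

\subsection{Systems of true Poincar\'e rank one}

Let $r\geq2$, and choose
\begin{equation}
n=r^2,\quad a=2n-1,\quad l=2r-2,\textrm{ so that }\mu=n-1\textrm{ and }b=2n-r.
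\label{par}
\end{equation}
With this choice, derivatives of order less than $2r$ of any non-zero section
already give a basis of $V$ over $K((t))$. A Wronskian count, of the kind used
for Fuchs' relation, then shows that all sections have large degree.

\begin{lemm}
\label{wr}
With the parameters (\ref{par}), every non-zero $\sigma\in\widehat H$ satisfies
$$\deg\sigma\geq\tfrac12\,n(r-1)(r-2).$$
\end{lemm}

\begin{proof}
Suppose that $n$ vectors of $\C[[x]][\lambda]$ have degrees $d_1,\ldots,d_n$
that are pairwise distinct modulo $n$. In the expansion of their determinant in
the basis $(e)$, a single term has maximal degree. So the determinant is
non-zero, and its degree in $u$ is $\frac1n\sum d_i-\frac{n-1}2$.

This applies to the $f_i$, whose mean degree is $\frac12(n-1)^2$. It also
applies to the vectors $\na_u^i\na_x^j\sigma$ for $0\leq i,j<r$, since by
(\ref{deg}) their degrees are
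$$\deg\sigma+i(n-1)+j(2n-r)\equiv\deg\sigma-(i+rj)\bmod n.$$
These vectors lie in $\widehat H$, so their determinant is a multiple in
$\C[[x]][u]$ of $\det(h_i)=\det(f_i)$. Comparing mean degrees, we get
$$\deg\sigma+\tfrac12(r-1)(3n-r-1)\geq\tfrac12(n-1)^2.$$
As $n=r^2$, this is the stated inequality.
\end{proof}

\begin{thm}
\label{big}
For every $r\geq2$ there is a convergent integrable system of size $2r^2$ in
three variables, with a pole along a coordinate plane, such that
$$m(\na)=1\textrm{ and }\mf(\na)>\frac r{12}.$$
\end{thm}

\begin{proof}
Take the connection $M_2$ for the parameters (\ref{par}). Its size is $N=2n$,
and $m(M_2)=1$ by (\ref{true}). Let $L$ be a free lattice of Poincar\'e rank
$k\geq1$, and let $\sigma_0\in L$ have minimal norm $c$. Then $L$ contains the
$N$ vectors
$$(\tau^k\na_{\tau\pa_\tau})^i(\tau^k\na_{\pa_x})^j\sigma_0\textrm{ for }
0\leq i<r\textrm{ and }0\leq j<2r.$$
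Since $N-a=1$ and $N-b=r$, formula (\ref{norm}) shows that their norms are
$$c+(i+j)(k-1)N+i+rj.$$
These are pairwise distinct modulo $N$, and at most $c+w$ with
$$w=(3r-2)(k-1)N+N-1.$$
Proposition~\ref{key} and lemma~\ref{wr} give $w\geq\frac14N(r-1)(r-2)$. Hence
$$(3r-2)(k-1)+1>\frac{(r-1)(r-2)}4\geq\frac{(3r-2)(r-3)}{12}.$$
Dividing by $3r-2\geq4$, we obtain $k-\frac34>\frac{r-3}{12}$, and so
$k>\frac r{12}$.
\end{proof}

\begin{cor}
\label{all}
For any $d\geq3$ and $p\geq1$, the number $\mf(\na)$ is unbounded on the
convergent systems (\ref{sys}) in $d$ variables with $m(\na)=p$.
\end{cor}

\begin{proof}
Add the scalar form $d(\tau^{-p})$ to the connection of theorem~\ref{big}. The
new operator $\na_{\tau\pa_\tau}$ lowers $\nu$ by exactly $Np$, so the true
Poincar\'e rank becomes $p$. A lattice of rank $k\geq p$ for the new connection
has rank at most $k$ for the old one, so $\mf>r/12$ still holds. Adding
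variables on which the system does not depend changes neither $m$ nor $\mf$:
for $m$ the norm argument is the same, and for $\mf$ one sets the new variables
to zero in (\ref{gauge}).
\end{proof}

\section{A holonomic module without Cohen-Macaulay filtration}
\label{hol}

Let $\cD_d$ be the ring of germs at $0\in\C^d$ of holomorphic differential
operators, filtered by the order. A good filtration $F$ of a $\cD_d$-module
$\cN$ is {\em Cohen-Macaulay} if $\cG=\gr^F\cN$ is a Cohen-Macaulay module over
$\gr\cD_d$. Microlocally, good filtrations become lattices, and this condition
plays the part of freeness. We shall again deform an explicit equation with
constant monodromy, in a direction whose symbol cannot act on the lattice of
the initial fibre.

\subsection{Microlocal lattices}

We recall the standard dictionary, for which we refer to \cite{Bj,Ka2}. Let $z$
be the last coordinate, and let $o$ be the point $(0;dz)$ of the projectivised
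cotangent bundle $P^*\C^d$. Let $\cE$ be the ring of microdifferential
operators at $(0;dz)$, and $\cE(j)$ the set of those of order at most $j$. With
$t=\pa_z^{-1}$, we have $\cE(-1)=t\cE(0)=\cE(0)t$, and $\cE(0)/\cE(-1)$ is the
local ring $\cO_o$ of $P^*\C^d$ at $o$.

The graded module $\cG$ of a good filtration $F$ defines a coherent sheaf on
$P^*\C^d$, whose stalk at $o$ we denote by $\cG_o$. The $\cE(0)$-module
$$L_F=\sum_j\cE(-j)F_j\subset\cE\otimes_{\cD_d}\cN$$
is finitely generated, spans $\cE\otimes\cN$ over $\cE$, and satisfies
$L_F/tL_F\simeq\cG_o$.

\begin{lemm}
\label{uniq}
Let $F$ and $F'$ be good filtrations of $\cN$. If $\cG_o$ and $\cG'_o$ are
torsion-free of rank one over the same integral quotient of $\cO_o$, then they
are isomorphic.
\end{lemm}

\begin{proof}
Put $L=L_F$ and $L'=L_{F'}$. For large $j$ we have
$t^jL\subset L'\subset t^{-j}L$, and $L\neq tL$. Multiplying $L$ by a power of
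$t$ does not change the $\cO_o$-module $L/tL$, so we may assume that
$L'\subset L$ and $L'\not\subset tL$. The map $L'/tL'\to L/tL$ is then
non-zero, hence injective. This means that $L'\cap tL=tL'$, so $t$ is injective
on $L/L'$. But a power of $t$ kills $L/L'$. Thus $L=L'$.
\end{proof}

\subsection{An equisingular deformation of a cusp}

On $\C^2$ with coordinates $y,z$, let $\cN_0=\cD_2/(\cD_2Q_1+\cD_2Q_2)$, where
$$Q_1=27\,\pa_y^3+1000\,y^7\pa_z^3\textrm{ and }Q_2=3y\pa_y+10z\pa_z.$$
Systems of this type appear in \cite{SKKO} and are studied in \cite{NS}. Let
$R=\C\{s^3,s^7\}\subset\C\{s\}$.

\begin{lemm}
\label{cusp}
The module $\cN_0$ is regular holonomic. Its characteristic variety consists of
the zero section and, with multiplicity one, the conormal variety of the cusp
$y=s^3$, $z=s^{10}$. For the quotient filtration, $\cG_o=R$.
\end{lemm}

\begin{proof}
The symbols $27\eta^3+1000y^7\zeta^3$ and $3y\eta+10z\zeta$ form a regular
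sequence, and their Koszul relation lifts to $(Q_2+9)Q_1=Q_1Q_2$. They
therefore generate the graded ideal of $\cD_2Q_1+\cD_2Q_2$. For $\zeta=0$ they
force $\eta=0$. For $\zeta=1$, the second one eliminates $z$, and what remains
is the reduced curve
$$y=s^3,\qquad\eta=-\tfrac{10}3s^7,\qquad z=s^{10},$$
whose local ring is $R$. Finally, by \cite{KK}, regularity can be tested at the
general points of the characteristic variety, and it holds automatically on the
zero section and on components of multiplicity one.
\end{proof}

Now let $Z\subset(\C^3,0)$ be the surface $y=s^3$, $z=s^{10}+xs^{11}$. In the
chart $\zeta=1$ of $P^*\C^3$, with $\xi$ dual to $x$, its conormal variety
$\Gamma$ is the irreducible surface
\begin{equation}
y=s^3,\quad z=s^{10}+xs^{11},\quad\xi=-s^{11},\quad
\eta=-\tfrac13(10s^7+11xs^8).
\label{gam}
\end{equation}
The only point of $\Gamma$ over the origin is $o$. The exponent $11$ is larger
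than $10$, so the topology of the cusp does not change with $x$, but it does
not belong to the semigroup $3\N+7\N$. Such changes in the semigroup of a
conormal curve are known from \cite{AN}.

\begin{prop}
\label{def}
There is a regular holonomic $\cD_3$-module $\cN$, non-characteristic for the
plane $x=0$, such that $\cN/x\cN\simeq\cN_0$. Its characteristic variety
consists of the zero section and, with multiplicity one, the cone over
$\Gamma$.
\end{prop}

\begin{proof}
The equation of $Z$ is $z^3-3xy^7z-y^{10}-x^3y^{11}=0$, and its discriminant in
$z$ is $y^{20}$ times a unit. So $Z$ is equisingular along the $x$-axis $T$,
and $(\C^3\setminus Z,\,Z\setminus T,\,T)$ is a Whitney stratification
\cite{Za}. By Thom's isotopy lemma \cite{Mat}, a neighbourhood of $0$ is
homeomorphic, as a stratified space over $T$, to the product of its slice $x=0$
with a disc.

Pull back the de Rham complex of $\cN_0$ along the projection onto the slice,
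and shift it by one. The result is a perverse sheaf, constructible for this
stratification. By the Riemann-Hilbert correspondence \cite{Ka1}, it is the de
Rham complex of a regular holonomic module $\cN$. The characteristic cycle of
$\cN$ is a combination of the conormal varieties of the three strata.

The plane $x=0$ is transversal to the strata, hence non-characteristic.
Restriction to it preserves regularity, commutes with the de Rham functor up to
the shift, and preserves the multiplicity attached to each stratum
\cite{Ka2,KS}. As $\cN_0$ is regular, we get $\cN/x\cN\simeq\cN_0$. By
lemma~\ref{cusp}, the multiplicities of $Z\setminus T$ and $T$ are $1$ and $0$.
\end{proof}

\begin{thm}
\label{cm}
The regular holonomic $\cD_3$-module $\cN$ has no Cohen-Macaulay good
filtration.
\end{thm}

\begin{proof}
Assume that $F$ is such a filtration. Then $\cG$ has no embedded primes. No
component of its support lies in $x=0$, so $x$ is not a zero divisor on $\cG$.
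The stalk $\cG_o$ is Cohen-Macaulay of dimension $2$. Its only associated prime
is the ideal of $\Gamma$, where it has length one, so this ideal annihilates
it. In particular, by (\ref{gam}),
\begin{equation}
(\xi^3+y^{11})\,\cG_o=0.
\label{kill}
\end{equation}

Since $x$ is not a zero divisor on $\cG$, the filtration $F'$ induced on
$\cN_0=\cN/x\cN$ has graded module $\cG'=\cG/x\cG$. As $x=0$ is
non-characteristic, $\cG'$ is finitely generated over $\gr\cD_2$, so $F'$ is
good. Since $o$ is the only point of $\Gamma$ over the origin, the stalk of
$\cG'$ at $(0;dz)\in P^*\C^2$ is
$$\cG'_o=\cG_o/x\cG_o.$$
This module is Cohen-Macaulay of dimension $1$. Its support and multiplicity do
not depend on the good filtration, so by lemma~\ref{cusp} it is torsion-free of
rank one over $R$. Lemma~\ref{uniq} now gives $\cG'_o\simeq R$.

The function $\xi$ acts on $\cG_o/x\cG_o$ by an $R$-linear map, hence as the
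multiplication by some $\varphi\in R$. By (\ref{kill}), $\varphi^3=-s^{33}$. So
$\varphi$ has order $11$ in $s$, and $\C\{s^3,s^7\}$ contains no such element.
\end{proof}

\begin{thebibliography}{S-K-K-O}
\bibitem[A-N]{AN} A. Ara\'ujo, O. Neto, Moduli of germs of Legendrian curves,
{\it Ann. Fac. Sci. Toulouse Math.}, {\bf 18}, 2009, pp. 797--809.
\bibitem[B-J-M]{BJM} M. A. Barkatou, M. Jaroschek, S. S. Maddah, Formal
solutions of completely integrable Pfaffian systems with normal crossings,
{\it J. Symbolic Comput.}, {\bf 81}, 2017, pp. 41--68.
\bibitem[Bj]{Bj} J.-E. Bj\"ork, {\it Analytic $\cD$-modules and applications},
Kluwer, 1993.
\bibitem[B-S-Y]{BSY} P. Bressler, M. Saito, B. Youssin, Filtered perverse
complexes, {\it Math. Res. Lett.}, {\bf 5}, 1998, pp. 119--136.
\bibitem[Cor]{Cor} E. Corel, G\'erard-Levelt membranes, arXiv preprint, 2012.
\bibitem[De]{De} P. Deligne, {\it \'Equations diff\'erentielles \`a points
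singuliers r\'eguliers}, Lect. Notes in Math., vol. 163, Springer, 1970.
\bibitem[D-S]{DS} V. G. Drinfeld, V. V. Sokolov, Lie algebras and equations of
Korteweg-de Vries type, {\it J. Soviet Math.}, {\bf 30}, 1985, pp. 1975--2036.
\bibitem[G-L1]{GL} R. G\'erard, A. H. M. Levelt, Invariants mesurant
l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations
diff\'erentielles lin\'eaires, {\it Ann. Inst. Fourier}, {\bf 23}, 1973,
pp. 157--195.
\bibitem[G-L2]{GL2} R. G\'erard, A. H. M. Levelt, Sur les connexions \`a
singularit\'es r\'eguli\`eres dans le cas de plusieurs variables,
{\it Funkcial. Ekvac.}, {\bf 19}, 1976, pp. 149--173.
\bibitem[J-M-U]{JMU} M. Jimbo, T. Miwa, K. Ueno, Monodromy preserving
deformation of linear ordinary differential equations with rational
coefficients I, {\it Physica D}, {\bf 2}, 1981, pp. 306--352.
\bibitem[Ka1]{Ka1} M. Kashiwara, The Riemann-Hilbert problem for holonomic
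systems, {\it Publ. RIMS}, {\bf 20}, 1984, pp. 319--365.
\bibitem[Ka2]{Ka2} M. Kashiwara, {\it $D$-modules and microlocal calculus},
Transl. Math. Monographs, vol. 217, Amer. Math. Soc., 2003.
\bibitem[K-K]{KK} M. Kashiwara, T. Kawai, On holonomic systems of
microdifferential equations III, {\it Publ. RIMS}, {\bf 17}, 1981,
pp. 813--979.
\bibitem[K-S]{KS} M. Kashiwara, P. Schapira, {\it Sheaves on manifolds},
Springer, 1990.
\bibitem[Ke]{Ke} K. S. Kedlaya, Good formal structures for flat meromorphic
connections II: excellent schemes, {\it J. Amer. Math. Soc.}, {\bf 24}, 2011,
pp. 183--229.
\bibitem[Ma1]{Ma1} B. Malgrange, Sur les d\'eformations isomonodromiques I, II,
in {\it Math\'ematique et physique}, Progr. Math., vol. 37, Birkh\"auser, 1983.
\bibitem[Ma2]{Ma2} B. Malgrange, Connexions m\'eromorphes II: le r\'eseau
canonique, {\it Invent. Math.}, {\bf 124}, 1996, pp. 367--387.
\bibitem[Mat]{Mat} J. Mather, Notes on topological stability, {\it Bull. Amer.
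Math. Soc.}, {\bf 49}, 2012, pp. 475--506.
\bibitem[Moc]{Moc} T. Mochizuki, {\it Wild harmonic bundles and wild pure
twistor $D$-modules}, Ast\'erisque, vol. 340, 2011.
\bibitem[Mo]{Mo} J. Moser, The order of a singularity in Fuchs' theory,
{\it Math. Z.}, {\bf 72}, 1960, pp. 379--398.
\bibitem[N-S]{NS} O. Neto, P. C. Silva, On regular holonomic systems with
solutions ramified along $y^k=x^n$, {\it Pacific J. Math.}, {\bf 207}, 2002,
pp. 463--487.
\bibitem[Sa]{Sa} M. Saito, Modules de Hodge polarisables, {\it Publ. RIMS},
{\bf 24}, 1988, pp. 849--995.
\bibitem[S-K-K-O]{SKKO} M. Sato, M. Kashiwara, T. Kimura, T. Oshima,
Micro-local analysis of prehomogeneous vector spaces, {\it Invent. Math.},
{\bf 62}, 1980, pp. 117--179.
\bibitem[Za]{Za} O. Zariski, Studies in equisingularity II, {\it Amer. J.
Math.}, {\bf 87}, 1965, pp. 972--1006.
\end{thebibliography}

\end{document}
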